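\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{center}
{\LARGE\bf Integrability and its breakdown in\\[.3em]
Yang--Baxter deformations of Minkowski spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
We study the Yang--Baxter deformations of 4D Minkowski spacetime whose classical $r$-matrices lie outside the Poincar\'e algebra. The deformation of Drinfeld--Jimbo type was conjectured to be integrable by Matsumoto, Orlando, Reffert, Sakamoto and Yoshida. We disprove this conjecture for every non-zero deformation parameter. The model has no Lax pair linear in the world-sheet derivatives, in any finite-dimensional Lie algebra. Moreover, its Killing tensors of all ranks are generated by the metric and two Killing vectors, so that even a point-like string lacks a fourth analytic integral of motion. Lax pairs can also be lost for Abelian $r$-matrices: a Melvin twist along a conformal Killing vector admits one if and only if the vector is an isometry. In contrast, the other five backgrounds conjectured to be integrable by the same authors are indeed so. We construct Lax pairs for four of them and reduce the fifth to linear equations.
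\end{abstract}

\tableofcontents

\section{Introduction}

Yang--Baxter deformations~\cite{Klimcik,DMV,MY} are one of the main sources of integrable 2D sigma models. Starting from a group or a symmetric space, a solution of the classical Yang--Baxter equation (\textsc{cybe}), or of its modified version (m\textsc{cybe}), produces a new background together with a Lax pair.

\medskip

Matsumoto et al.~\cite{MORSY} applied this construction to 4D Minkowski spacetime, regarded as a slice of AdS$_5$. Their $r$-matrices belong to the conformal algebra $\alg{so}(2,4)$ and need not be built from isometries. They reproduced many known backgrounds and expected the deformations to preserve integrability in general. In particular, they conjectured it for five unidentified backgrounds based on the \textsc{cybe}, and for the background obtained from the $r$-matrix of Drinfeld--Jimbo (DJ) type.

\medskip

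Later work has dealt with $r$-matrices of the Poincar\'e algebra. Lax pairs were constructed for the $\kappa$-Poincar\'e deformations in~\cite{BKLSY} (see also~\cite{PT}), and for all Poincar\'e solutions of the \textsc{cybe} in~\cite{KSY}. Idiab and van Tongeren~\cite{IvT} treated both the \textsc{cybe} and the m\textsc{cybe} in any dimension. A few $r$-matrices containing the dilatation give the same backgrounds as the $\kappa$-deformations~\cite{BKLSY}. Apart from such coincidences, the conformal case has to our knowledge remained open.

\medskip

In this paper we settle the conjectures of~\cite{MORSY}. By a Lax pair we mean a zero-curvature representation of the usual form
\begin{equation}
\cL_+=\alpha_M(x)\,\pa_+x^M\,,\qquad \cL_-=\beta_M(x)\,\pa_-x^M\,,\label{Lax}
\end{equation}
with complex matrices of any finite size. For every real deformation parameter $\eta\neq0$ we prove the following statements.
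\begin{enumerate}
\item[(A)] The DJ model has no Lax pair, even locally in the target space.
\item[(B)] Every local Killing tensor of the DJ metric is a polynomial in the metric and the two manifest Killing vectors. Hence the geodesic flow is not Liouville integrable by integrals polynomial or analytic in the momenta.
\item[(C)] Let $T\in\alg{so}(2,4)$ commute with the rotation $n_{12}$. The model with the Abelian $r$-matrix $T\wedge n_{12}$ has a Lax pair if and only if $T$ lies in the Poincar\'e algebra.
\item[(D)] Four of the five unidentified backgrounds have Lax pairs with a spectral parameter. The fifth is a plane wave, whose equations of motion reduce to linear ones.
\end{enumerate}

Non-integrability of a string background is usually shown by analyzing one mechanical truncation~\cite{BZ,ST}, and Killing tensors are usually excluded rank by rank, as in~\cite{KS}. Here we exclude all matrix sizes and all ranks at once. For (A) and (C), we observe that a Lax pair produces solutions of a fluctuation equation whose Laplace transforms are meromorphic, and we show that the necessary poles cannot occur. The proof of (B) is independent of any ansatz for a Lax pair.

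\medskip

The paper is organized as follows. Section~\ref{sec:general} recalls the deformed action and derives the general consequences of a Lax pair. Section~\ref{sec:Melvin} treats Melvin twists and proves (C). Section~\ref{sec:five} proves (D). In Section~\ref{sec:DJ} we turn to the DJ deformation and prove (A) and (B). We conclude in Section~\ref{sec:concl}.

\section{Lax pairs for deformed Minkowski spacetime}\label{sec:general}

\subsection{The Yang--Baxter sigma model revisited}

We use the generators and conventions of~\cite{MORSY}. With $g=\exp(x^\mu p_\mu)$, $A=g^{-1}dg$ and $\pa_\pm=\pa_\tau\pm\pa_\sigma$, the Lagrangian is
\begin{equation}
L=\tfrac12{\rm Tr}\bigl[A_-\,P\circ(1-2\eta R_g\circ P)^{-1}A_+\bigr]\,,
\end{equation}
where $P$ projects onto the span of the $\gamma_\mu$. Each $T\in\alg{so}(2,4)$ defines a conformal Killing vector $k_T$ through $P(g^{-1}Tg)=\frac12k_T^\mu\gamma_\mu$. It is a Killing vector exactly when $T$ is a Poincar\'e generator.

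\medskip

Let a dot denote the Minkowski product, and set $(a\wedge b)\,q=a\,(b\cdot q)-b\,(a\cdot q)$. For $r=\sum_ia_i\wedge b_i$ the Lagrangian takes the familiar bivector form~\cite{Araujo,IvT}
\begin{equation}
L=\tfrac12\,\pa_-x\cdot(1-\Theta)^{-1}\pa_+x\,,\qquad \Theta=2\eta\sum_ik_{a_i}\wedge k_{b_i}\,.
\end{equation}
We identify $\Theta$ with the two-form $\Theta(p,q)=p\cdot\Theta q$. The metric and $B$--field are
\begin{equation}
G=(1-\Theta^2)^{-1}\,,\qquad B=\Theta\,(1-\Theta^2)^{-1}\,.\label{GB}
\end{equation}
The target space $\Omega$ is the connected component of $\{\det(1-\Theta)\neq0\}$ that contains the origin. In all our examples $\Theta(0)=0$, and the sign of $\eta$ plays no role. The equations of motion can be written as
\begin{equation}
\pa_\pm x=(1\mp\Theta)\,w_\pm\,,\qquad
(\pa_-w_++\pa_+w_-)_\mu=(\pa_\mu\Theta)(w_-,w_+)\,,\label{eom}
\end{equation}
where the first equation defines $w_\pm$.

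\medskip

We will often split $x$ into $X=(x^1,x^2)$ and $Y=(x^0,x^3)$, and write $p\times q=p^1q^2-p^2q^1$.

\subsection{On-shell flat connections}\label{sec:flat}

In second-order form,~\eqref{eom} reads $\cE^M\equiv\pa_+\pa_-x^M+\Gamma^M_{NP}\,\pa_+x^N\pa_-x^P=0$, where $\Gamma$ includes the torsion. Consider a smooth connection~\eqref{Lax} on an open subset of $\Omega$ which is flat on all solutions, and put
\begin{equation}
\mu=\beta-\alpha\,.
\end{equation}
The values of $x$ and $\pa_\pm x$ at one point of a solution are arbitrary. On-shell flatness is therefore equivalent to Mohammedi's equation~\cite{Mohammedi},
\begin{equation}
\pa_N\beta_P-\pa_P\alpha_N+[\alpha_N,\beta_P]=\Gamma^M_{NP}\,\mu_M\,,\label{master}
\end{equation}
that is, to the off-shell identity
\begin{equation}
\pa_+\cL_--\pa_-\cL_++[\cL_+,\cL_-]=\mu_M\,\cE^M\,.\label{curv}
\end{equation}

A \emph{Lax pair} is a family of such connections from which all the $\cE^M$ can be recovered. More precisely, we ask that at some point no non-zero tangent vector be annihilated by every $\mu$ in the family. Taking a finite direct sum, we obtain a single on-shell flat connection with $\mu$ injective at that point. This is all that our negative results use, so they also exclude Lax pairs whose spectral parameter is absent or removable.

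\medskip

We need three properties of on-shell flat connections. Let $\mathcal A=\frac12(\alpha+\beta)$, with curvature $\mathcal F$, and let $D$ be the Levi-Civita connection of $G$ coupled to ${\rm ad}\,\mathcal A$. The symmetric and antisymmetric parts of~\eqref{master} are
\begin{equation}
D_N\mu_P+D_P\mu_N=0\,,\qquad
\mathcal F_{NP}=\tfrac14[\mu_N,\mu_P]+\Gamma^M_{[NP]}\,\mu_M\,.\label{Killing}
\end{equation}

\begin{description}
\item[(1) Geodesics.] By the first equation, $C=\mu_M\dot x^M$ is covariantly constant along any geodesic. If it vanishes at one point of the geodesic, it vanishes at all of them.

\item[(2) Continuation.] \emph{Up to gauge transformations, the connection is analytic and can be continued along any path in $\Omega$.}

We adapt Nomizu's argument for Killing vectors~\cite{Nomizu60}. Take normal coordinates centered at a point of the domain, and the gauge $x^M\mathcal A_M=0$. Along a radial geodesic $C$ is constant, and~\eqref{Killing} gives
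\begin{equation}
\dot x^N\dot x^PD_ND_P\mu_Q=-\dot x^N\dot x^P[D_N,D_Q]\mu_P\,.
\end{equation}
The right-hand side consists of a Riemann term linear in $\mu$ and of $-[\dot x^N\mathcal F_{NQ},C]$. By~\eqref{Killing}, the latter is also linear in $\mu$ once $C$ is fixed. Thus $\mu$ solves a linear \textsc{ode} whose coefficients and initial data are analytic in the initial velocity. It extends analytically to any normal neighborhood of the center.

The same holds for $\mathcal A_P(x)=\int_0^1t\,x^N\mathcal F_{NP}(tx)\,dt$, with $\mathcal F$ expressed through $\mu$. The equations~\eqref{Killing} persist by analyticity. Covering a path with finitely many convex neighborhoods proves the claim.

Injectivity of $\mu$ persists on a dense open set at each step. Hence a Lax pair anywhere in $\Omega$ yields one near the origin.

\item[(3) Fluctuations.] \emph{Let $x$ be a solution, and let $\Psi$ be an invertible matrix with $(\pa_\pm+\cL_\pm)\Psi=0$. Then every matrix element of}
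\begin{equation}
\delta x^M=G^{MN}\,\Psi^{-1}\mu_N\Psi\label{squared}
\end{equation}
\emph{solves the linearized equations of motion.}

This is a version of the squared eigenfunctions of soliton theory~\cite{GGKM}. For an arbitrary compactly supported variation of $x$,~\eqref{curv} gives
\begin{equation}
\Psi^{-1}\mu_M\Psi\;\delta\cE^M=\pa_+(\Psi^{-1}\delta\cL_-\Psi)-\pa_-(\Psi^{-1}\delta\cL_+\Psi)\,.
\end{equation}
The integral of the left-hand side thus vanishes. The operator $\delta x\mapsto G_{MN}\delta\cE^N$ is proportional to the Hessian of the action, so it is symmetric and annihilates~\eqref{squared}.
\end{description}

\subsection{Fluctuations around a flat plane}\label{sec:plane}

The backgrounds of Sections~\ref{sec:Melvin} and~\ref{sec:DJ} contain planes, with linear coordinates $Z=(u,v)$, in which the string obeys $\pa_+\pa_-Z=0$. We will reduce the normal fluctuations to scalar equations
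\begin{equation}
\pa_+\pa_-y+S_j\,\pa_-Z^j\,\pa_+y+S'_i\,\pa_+Z^i\,\pa_-y+V_{ij}\,\pa_+Z^i\pa_-Z^j\,y=0\,.\label{scalar}
\end{equation}
The coefficients will be complex polynomials in $Z$, with $S_u$, $S'_u$ and $V_{uu}$ independent of $u$.

\medskip

A \emph{finite solution} of~\eqref{scalar} consists of $n\times n$ matrices $a_i(Z)$, $b_i(Z)$ and a row vector $f(Z)$, defined near $Z=0$, with the following property. For every free field $Z$, the system
\begin{equation}
\pa_+\psi=-a_i\,\pa_+Z^i\,\psi\,,\qquad \pa_-\psi=-b_j\,\pa_-Z^j\,\psi\label{psi}
\end{equation}
is compatible, and $y=f\psi$ solves~\eqref{scalar} for all its solutions $\psi$.

The normal components of~\eqref{squared} have this form. One takes for~\eqref{psi} the tensor product of the connection with its dual. Its solutions are spanned by products of entries of $\Psi^{-1}$ and $\Psi$, and $f$ lists the entries of $G^{MN}\mu_N$.

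\medskip

Finite solutions are strongly constrained. Compatibility of~\eqref{psi} means
\begin{equation}
\pa_ib_j-\pa_ja_i+[a_i,b_j]=0\qquad\text{for all }i,j\,.
\end{equation}
The $(u,v)$ component allows the gauge $a_u=b_v=0$. The other three give
\begin{equation}
a_v=a(u)\,,\qquad b_u=b(v)\,,\qquad b'(v)=a'(u)-[a(u),b(v)]\,.
\end{equation}
Setting $u=0$ in the last equation shows that $b(v)$ is entire. Next, the coefficient of each $\pa_+Z^i\pa_-Z^j$ in~\eqref{scalar} must vanish. Three of these conditions are
\begin{align}
&\pa_v^2f-(\pa_vf)\,a+S_v(\pa_vf-fa)+S'_v\,\pa_vf+V_{vv}f=0\,,\label{vv}\\
&\pa_u\pa_vf+S_v\,\pa_uf+S'_u\,\pa_vf+V_{uv}f=0\,,\label{uv}\\
&\pa_u^2f+(\pa_uf)\,M_1(v)+f\,M_0(v)=0\,,\label{uu}
\end{align}
where $M_1=S_u+S'_u-b$ and $M_0=V_{uu}-S'_u\,b$ are entire functions of $v$ alone.

At $u=0$,~\eqref{vv} is a linear \textsc{ode} for $f(0,v)$, and~\eqref{uv} is then one for $\pa_uf(0,v)$. Both functions are therefore entire. By~\eqref{uu}, $f$ is entire in $(u,v)$ and has the Laplace transform
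\begin{equation}
\hat f(s,v)=\int_0^\infty\! e^{-su}f\,du
=\bigl[f(0,v)(s+M_1)+\pa_uf(0,v)\bigr]\bigl(s^2+sM_1+M_0\bigr)^{-1}\,.\label{Laplace}
\end{equation}

Let us call a function \emph{admissible} if it is a ratio of two polynomials in $s$ with coefficients entire in $v$, the denominator being monic and of higher degree. We have shown:
\begin{quote}
\emph{Each component of $f$ solves the scalar equation~\eqref{uv} and has an admissible Laplace transform.}
\end{quote}
This statement no longer refers to the size of the matrices.

An admissible function is meromorphic on $\mathbb C^2$, and none of its polar curves is a line of constant $v$. If it has no polar curve at all, it vanishes identically, since it decays as $s\to\infty$. We will also use the elementary fact that a holomorphic vector field raises the order of a pole unless it is tangent to the polar curve.

\section{Conformal Melvin twists}\label{sec:Melvin}

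As a first application, consider the Abelian $r$-matrices
\begin{equation}
r=T\wedge n_{12}\,,\qquad [T,n_{12}]=0\,.\label{Melvin}
\end{equation}
They all satisfy the \textsc{cybe}, and $T\propto p_3$ is the usual Melvin twist. If $T$ is a Poincar\'e generator, a Lax pair is given in~\cite{KSY}. We show that there is none otherwise. This includes the case where $T$ is the dilatation, which is the representative of the class (b)-1 in~\cite{BKLSY,KSY}.

\medskip

For~\eqref{Melvin}, $\Theta$ is a multiple of $(k_T\cdot dx)\wedge(X\times dX)$. It vanishes on the plane $X=0$, where the string is free. The vector $k_T$ is tangent to this plane. In the coordinates
\begin{equation}
u=x^3+x^0\,,\qquad v=x^3-x^0\,,\label{null}
\end{equation}
it restricts to a multiple of $\xi(u)\pa_u+\zeta(v)\pa_v$, with $\xi$ and $\zeta$ at most quadratic. Since $T$ is not a Poincar\'e generator, $\xi'+\zeta'\not\equiv0$.

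We linearize~\eqref{eom} in $z=x^1+ix^2$ and absorb a non-zero imaginary constant into $\xi$ and $\zeta$. The normal components of $w_\pm$ become $\nabla_\pm z$, and
\begin{equation}
(\nabla_+\nabla_-+\nabla_-\nabla_+)z=0\,,\qquad
\nabla_\pm=\pa_\pm\mp(\zeta\,\pa_\pm u+\xi\,\pa_\pm v)\,.
\end{equation}
This has the form~\eqref{scalar}, also after exchanging $u$ and $v$. Equation~\eqref{uv} becomes
\begin{equation}
(\pa_u-\zeta)(\pa_v+\xi)f=\tfrac12(\xi'+\zeta')f\,.
\end{equation}
Put $f=e^{u\zeta}h$ and $\Phi=\xi+u\zeta'=c_2u^2+c_1(v)\,u+c_0$. Then $\pa_u\pa_vh+\Phi\,\pa_uh+\frac12(\pa_u\Phi)h=0$. The transform $\hat h(s,v)=\hat f(s+\zeta(v),v)$ is admissible and satisfies
\begin{equation}
\Bigl[s\,\pa_v+c_2(s\,\pa_s^2+\pa_s)-c_1\bigl(s\,\pa_s+\tfrac12\bigr)+c_0s\Bigr]\hat h=\text{entire}\,.\label{hhat}
\end{equation}
Suppose that $\hat h$ has a pole of order $m\geq1$ along some curve. There are two cases.

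\begin{description}
\item[(1) $\xi$ or $\zeta$ is quadratic.] By the symmetry between $u$ and $v$ we may assume $c_2\neq0$. A pole along any curve other than $s=0$ leaves an uncancelled pole of order $m+2$ in~\eqref{hhat}. A pole along $s=0$ leaves an uncancelled term proportional to $c_2m^2s^{-m-1}$.

\item[(2) Both are at most linear.] Now $c_2=0$ and $c_1$ is a non-zero constant. A pole along $s=0$ leaves an uncancelled term proportional to $c_1(m-\frac12)s^{-m}$. Any other polar curve must be tangent to $\pa_v-c_1\pa_s$, so it is a line $s=s_0-c_1v$. The leading polar coefficient $\varrho(v)$ is a non-zero meromorphic function on this line. It satisfies
\begin{equation}
(s_0-c_1v)(\varrho'+c_0\varrho)=\tfrac12c_1\varrho\,,\qquad\text{so}\qquad
\varrho\propto e^{-c_0v}(s_0-c_1v)^{-1/2}\,,
\end{equation}
which is not meromorphic.
\end{description}

Thus $\hat h$ has no poles and $f=0$. The same argument applies to $x^1-ix^2$. Since $G$ is the Minkowski metric at $X=0$, we conclude that $\mu_1=\mu_2=0$ on this plane near the origin.

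The geodesics leaving the plane orthogonally fill a neighborhood of the origin. By property (1) of Section~\ref{sec:flat}, their tangent vectors lie in the kernel of $\mu$. Hence $\mu$ is nowhere injective in this neighborhood, and property (2) completes the proof of (C).

\section{Non-twist cases}\label{sec:five}

We next consider the five backgrounds of Section 4.4 of~\cite{MORSY}, numbered in their order of appearance there. They are reproduced by~\eqref{GB} with
\begin{equation}
\begin{aligned}
\Theta_{\rm I}&=\eta\,dx^+\wedge(X\cdot dX+X\times dX-x^+dx^-)\,,\\
\Theta_{\rm II}&=\eta\,x^+dx^+\wedge(X\cdot dX-x^+dx^-)\,,\\
\Theta_{\rm III}&=\tfrac{\eta}{\sqrt2}\,(s_1dx^+-s_2dx^-)\wedge X\cdot dX\,,\\
\Theta_{\rm IV}&=\eta\,dx^+\wedge(a\,X\cdot dX+b\,X\times dX)\,,\\
\Theta_{\rm V}&=\eta\,(a_1+a_2)\,x^+dx^1\wedge dx^2-\eta\,a_2\,dx^+\wedge X\times dX\,,
\end{aligned}
\end{equation}
where $x^\pm=(x^0\pm x^3)/\sqrt2$. All but the second are linear in $x$.

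\subsection{Linear deformations}

Suppose that $\Theta(p,q)=x\cdot[p,q]$ for a Lie bracket on $\mathbb R^{1,3}$. The model is then the non-Abelian T--dual~\cite{dlOQ} of the corresponding group with a left-invariant metric. The link between this duality and Yang--Baxter deformations is known from~\cite{HT,BW}. We use it to transfer the standard Lax pair of a symmetric space.

\medskip

The Levi-Civita connection $\Lambda(p)\in\alg{so}(1,3)$ of the group and its curvature $\mathcal R$ are given by
\begin{equation}
\begin{aligned}
2\,c\cdot\Lambda(p)q&=[p,q]\cdot c-[q,c]\cdot p+[c,p]\cdot q\,,\\
\mathcal R(p,q)&=[\Lambda(p),\Lambda(q)]-\Lambda([p,q])\,.
\end{aligned}\label{Koszul}
\end{equation}
With $j_\pm=\pm w_\pm$, the equations of motion~\eqref{eom} become
\begin{equation}
\pa_+j_--\pa_-j_++[j_+,j_-]=0\,.\label{jflat}
\end{equation}
Now contract the identity $\pa_-\bigl((1-\Theta)w_+\bigr)=\pa_+\bigl((1+\Theta)w_-\bigr)$ with a constant vector $c$. The terms containing $x$ explicitly cancel by~\eqref{jflat} and the Jacobi identity, leaving
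\begin{equation}
c\cdot(\pa_+j_-+\pa_-j_+)=-j_-\cdot[c,j_+]-j_+\cdot[c,j_-]\,.
\end{equation}
Together with~\eqref{jflat}, this is equivalent to
\begin{equation}
\pa_\pm j_\mp+\Lambda(j_\pm)j_\mp=0\,.\label{jeom}
\end{equation}

Let $\alg h\subset\alg{so}(1,3)$ be the stabilizer of $\mathcal R$, and assume that
\begin{equation}
\Lambda(p)\in\alg h\qquad\text{for all }p\,.\label{sym}
\end{equation}
Then $\alg h\oplus\mathbb R^{1,3}$ is a Lie algebra, in which $\alg h$ acts on vectors in the usual way and the bracket of two vectors $p,q$ is $-\mathcal R(p,q)$~\cite{Nomizu54}. In this algebra define
\begin{equation}
\cL_\pm=\Lambda(j_\pm)+\lambda^{\pm1}j_\pm\,.\label{Laxlin}
\end{equation}
The terms of order $\lambda^{\mp1}$ in the curvature give~\eqref{jeom}. The term of order $\lambda^0$ is $\Lambda$ applied to~\eqref{jflat}. So~\eqref{Laxlin} is a Lax pair, and it remains to check~\eqref{sym} in each example.

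\subsection{The backgrounds I, III, IV and V}

Let $e_\pm=\pa/\pa x^\pm$, let $q,q'$ lie in the $X$-plane, and let $I$ be the generator of rotations of this plane, $Ie_1=e_2$. The backgrounds I, IV and V belong to the family
\begin{equation}
[e_+,q]=(\kappa_1-\kappa_2I)q\,,\qquad [e_+,e_-]=\kappa_3e_-\,,\qquad [q,q']=\kappa_4\,(q\times q')\,e_-\,,\label{family}
\end{equation}
with $(\kappa_1,\dots,\kappa_4)$ equal to
\begin{equation}
\eta\,(1,1,1,0)\,,\qquad \eta\,(a,b,0,0)\,,\qquad -\eta\,(0,a_2,0,a_1+a_2)\,,
\end{equation}
respectively. The Jacobi identity is $\kappa_4(\kappa_3-2\kappa_1)=0$, and it holds in each case. From~\eqref{Koszul} we find $\Lambda(e_-)=0$ and
\begin{equation}
\Lambda(q)=e_-\wedge\bigl(\tfrac12\kappa_4I-\kappa_1\bigr)q\,,\qquad
\Lambda(e_+)=\kappa_3\,e_+\wedge e_-+\bigl(\tfrac12\kappa_4-\kappa_2\bigr)I\,.
\end{equation}
The only non-zero components of the curvature are
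\begin{equation}
\mathcal R(e_+,q)=\Bigl[\kappa_1(\kappa_1-\kappa_3)-\tfrac14\kappa_4^2\Bigr]\,e_-\wedge q\,.
\end{equation}
This tensor is invariant under $I$ and under the null rotations $e_-\wedge q$. Hence~\eqref{sym} holds when $\kappa_3=0$, which covers IV and V. For the background I the curvature vanishes, so~\eqref{sym} holds as well.

\medskip

For III, write $\Theta=(n\cdot dx)\wedge X\cdot dX$ with $n$ a constant vector in the $Y$-plane. If $n$ is null, we are back in the family~\eqref{family} with only $\kappa_1\neq0$, up to $x^+\leftrightarrow x^-$. Otherwise, for $p$ in the $Y$-plane, the only non-zero bracket is $[p,q]=(n\cdot p)\,q$, and
\begin{equation}
\Lambda(p)=0\,,\quad \Lambda(q)=n\wedge q\,,\quad
\mathcal R(p,q)=-(n\cdot p)\,n\wedge q\,,\quad \mathcal R(q,q')=-n^2\,q\wedge q'\,.
\end{equation}
Thus $\mathcal R$ is a constant curvature tensor on the span of $n,e_1,e_2$. All the $\Lambda$'s generate isometries of this subspace, so~\eqref{sym} holds again.

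\subsection{The background II}

Here the $B$--field is closed and the metric is
\begin{equation}
ds^2=dX^2+\frac{dx^+\bigl[-2dx^-+\eta^2(x^+)^3d(X^2)-\eta^2(x^+)^2X^2dx^+\bigr]}{1-\eta^2(x^+)^4}\,.
\end{equation}
Introduce $U$ and $V$ by $dU=dx^+/(1-\eta^2(x^+)^4)$ and $V=x^--\frac12\eta^2(x^+)^3X^2$. Then
\begin{equation}
ds^2=-2\,dU\,dV-W(U)\,X^2dU^2+dX^2\,,\qquad W=4\eta^2(x^+)^2\bigl(1-\eta^2(x^+)^4\bigr)\,.
\end{equation}
This is a plane wave, so the string can be solved in the usual way~\cite{HS}. The field $U$ is free. Given $U$, the field $X$ satisfies the linear equation $\pa_+\pa_-X+W\,\pa_+U\pa_-U\,X=0$. Finally $V$ satisfies a wave equation with a known source.

In the gauge $U\propto\tau$ the Fourier modes of $X$ are decoupled time-dependent oscillators, each with its own conserved action variable~\cite{LR}. The background II is integrable in this sense; we do not claim that it has a Lax pair of the form~\eqref{Lax}. This completes the proof of (D).

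\section{The deformation of Drinfeld--Jimbo type}\label{sec:DJ}

The DJ background of~\cite{MORSY} is
\begin{equation}
\begin{aligned}
ds^2&=-r^2\sin^2\theta\,dt^2+dr^2+\frac{r^2(d\theta^2+\cos^2\theta\,d\phi^2)}{1+\eta^2r^4\sin^2\theta}\,,\\
B&=-\frac{\eta\,r^4\sin\theta\cos\theta}{1+\eta^2r^4\sin^2\theta}\,d\theta\wedge d\phi\,,
\end{aligned}\label{DJ}
\end{equation}
where $X=r\cos\theta\,(\cos\phi,\sin\phi)$ and $Y=r\sin\theta\,(\sinh t,\cosh t)$. It has the form~\eqref{GB} with $\Theta=-\eta\,r^4\sin\theta\cos\theta\,d\theta\wedge d\phi$. In Cartesian coordinates,
\begin{equation}
\Theta=\eta\,\bigl[\,Y^2\,dx^1\wedge dx^2+(X\times dX)\wedge(Y\cdot dY)\,\bigr]\,.\label{ThetaDJ}
\end{equation}
The target space $\Omega=\{1+\eta^2(X^2+Y^2)\,Y^2>0\}$ is star-shaped and contains the coordinate patch of~\eqref{DJ}. Since $\Theta x=0$, the straight lines through the origin are geodesics.

The reflections $X\to-X$ and $Y\to-Y$ are symmetries. The string is free in both fixed planes, and the normal fluctuations decouple from the tangential ones.

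\subsection{The fluctuation equation}\label{sec:model}

We will see that both planes lead to the equation
\begin{equation}
\pa_+\pa_-y+\bigl(2\nu\,\omega+\nu^2J_+J_-\bigr)\,y=0\,,\label{model}
\end{equation}
where $\nu\neq0$ is a complex constant and
\begin{equation}
J_\pm=u\,\pa_\pm v-v\,\pa_\pm u\,,\qquad \omega=\pa_+u\,\pa_-v-\pa_-u\,\pa_+v\,.
\end{equation}
It is of the form~\eqref{scalar}, with $S=S'=0$ and $V_{uu}=\nu^2v^2$. We claim that \emph{every finite solution of~\eqref{model} has $f(0,0)=0$.}

\medskip

Equation~\eqref{uv} reads $\pa_u\pa_vf=(\nu^2uv-2\nu)f$. Its Laplace transform is
\begin{equation}
(s\,\pa_v+\nu^2v\,\pa_s+2\nu)\,\hat f=\pa_vf(0,v)\,.
\end{equation}
The operator is invariant under $(s,v)\to(-s,-v)$. Consider the odd admissible function $\chi=\hat f(s,v)-\hat f(-s,-v)$. In the variables $s_\pm=s\pm\nu v$ it satisfies
\begin{equation}
\Bigl(s_+\frac{\pa}{\pa s_+}-s_-\frac{\pa}{\pa s_-}+2\Bigr)\chi=\text{entire}\,.\label{chi}
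\end{equation}
Any polar curve of $\chi$ is tangent to the vector field in~\eqref{chi}. It is therefore a hyperbola $s_+s_-=c$, or one of the two axes if $c=0$.

Let $m$ be the order of the pole, and let $\varrho$ be the restriction of $(s_+s_--c)^m\chi$ to the curve. This is a non-zero meromorphic function, and it is odd because $\chi$ is. On the other hand, $\varrho$ is annihilated by the operator in~\eqref{chi}. So $\varrho\propto s_+^{-2}$, or $\varrho\propto s_-^2$ on the axis $s_+=0$. These functions are even, which is a contradiction.

Thus $\chi$ has no poles and vanishes. The coefficient of $1/s$ in $\chi(s,0)$ at large $s$ is $2f(0,0)$, which proves the claim.

\subsection{Absence of Lax pairs}

Take any on-shell flat connection defined near the origin. We first show that $\mu(0)=0$.

\paragraph{The plane $Y=0$.} Set $(u,v)=(x^1,x^2)$. Let $y$ be either component of $Y$, and let $w_\pm$ now denote the corresponding components in~\eqref{eom}. To linear order,~\eqref{eom} and~\eqref{ThetaDJ} give
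\begin{equation}
w_\pm=(\pa_\pm\mp\eta J_\pm)\,y\,,\qquad
\pa_-w_++\pa_+w_-=\eta\,(J_-w_+-J_+w_--2\omega y)\,.
\end{equation}
Since $\pa_+J_-=-\pa_-J_+=\omega$, this is~\eqref{model} with $\nu=\eta$. Applying Section~\ref{sec:model} to the fluctuations~\eqref{squared}, we obtain $\mu_0(0)=\mu_3(0)=0$.

\paragraph{The plane $X=0$.} Take $(u,v)$ as in~\eqref{null}, so that $Y^2=uv$. Put $z=x^1+ix^2$, let $w_\pm$ stand for $w^1_\pm+iw^2_\pm$, and set $\nu=-i\eta/2$. The linearized equations are
\begin{equation}
\begin{aligned}
\pa_\pm z&=(1\mp2\nu uv)\,w_\pm\pm\nu z\,\pa_\pm(uv)\,,\\
\pa_-w_++\pa_+w_-&=\nu\,\bigl[w_-\pa_+(uv)-w_+\pa_-(uv)\bigr]\,.
\end{aligned}\label{zeq}
\end{equation}
We map them to~\eqref{model} by a non-local change of variable. Define
\begin{equation}
\nabla_\pm=\pa_\pm\mp\nu J_\pm\,,\qquad m_\pm=u\,w_\pm-z\,\pa_\pm u\,.
\end{equation}
The operators $\nabla_\pm$ commute, and~\eqref{zeq} becomes
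\begin{equation}
\nabla_\pm z=w_\pm\mp2\nu v\,m_\pm\,,\qquad
\nabla_-w_++\nabla_+w_-=2\nu v\,(w_-\pa_+u-w_+\pa_-u)\,.\label{zeq2}
\end{equation}
It follows that
\begin{equation}
\nabla_+m_-+\nabla_-m_+=2\nu v\,\bigl[(uw_--m_-)\,\pa_+u-(uw_+-m_+)\,\pa_-u\bigr]=0\,.
\end{equation}
Hence the equations
\begin{equation}
\nabla_\pm\varepsilon=\pm2\nu\,m_\pm\label{eps}
\end{equation}
are compatible. Put $y=z+v\varepsilon$. By~\eqref{zeq2} and~\eqref{eps}, we have $\nabla_\pm y=w_\pm+\varepsilon\,\pa_\pm v$ and
\begin{equation}
\nabla_+\nabla_-y=\nu\,(J_-w_+-J_+w_--\omega z)=\nu\,(J_-\nabla_+y-J_+\nabla_-y-\omega y)\,.
\end{equation}
The last step uses $J_-\pa_+v-J_+\pa_-v=v\omega$. Expanding the covariant derivatives gives exactly~\eqref{model}.

Now let $z=f\psi$ be the fluctuation~\eqref{squared}. By the first line of~\eqref{zeq}, $m_\pm$ is linear in $\psi$ and in $\pa_\pm Z$, with coefficients regular near the origin. Therefore~\eqref{eps} enlarges~\eqref{psi} to a system of the same type for $(\psi,\varepsilon)$. So $y$ is a finite solution of~\eqref{model}, with row vector $(f,v)$, and Section~\ref{sec:model} gives $f(0,0)=0$. Replacing $\nu$ by $-\nu$ treats $x^1-ix^2$. We obtain $\mu_1(0)=\mu_2(0)=0$.

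\medskip

We have shown that $\mu(0)=0$. Property (1) of Section~\ref{sec:flat}, applied to the straight lines through the origin, now gives
\begin{equation}
x^M\mu_M(x)=0\,.\label{radial}
\end{equation}
By property (2), this identity also holds for an on-shell flat connection on any open subset of $\Omega$. In view of~\eqref{curv}, \emph{the equation of motion for $r$ never appears in a zero-curvature condition}. This proves (A).

\subsection{Absence of hidden integrals of motion}

We now consider point-like strings. The geodesic Hamiltonian $H=\frac12p^2+\frac12(\Theta p)^2$ is polynomial in the Cartesian variables. In polar coordinates, $2H=p_r^2+Q$ with
\begin{equation}
Q=\Bigl(\frac1{r^2}+\eta^2r^2\sin^2\theta\Bigr)\Bigl(p_\theta^2+\frac{p_\phi^2}{\cos^2\theta}\Bigr)-\frac{p_t^2}{r^2\sin^2\theta}\,.
\end{equation}
A Killing tensor of rank $k$ is the same as an integral $F$ that is a homogeneous polynomial of degree $k$ in the momenta. We show in three steps that any such $F$, defined on a connected open subset of $\Omega$, is a polynomial in $H$, $p_t$ and $p_\phi$.

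\subsubsection{Polynomial dependence on the coordinates}

Killing tensors of a given rank are the parallel sections of a linear connection constructed from the metric~\cite{Wolf}. Since $\Omega$ is simply connected and the metric is analytic, $F$ extends analytically to $\Omega$.

Write $F=\sum_jp_r^{k-j}F_j$, where $F_j$ has degree $j$ in $(p_\theta,p_\phi,p_t)$. The condition $\{F,H\}=0$ gives
\begin{equation}
\pa_rF_j=\tfrac12(k-j+2)\,F_{j-2}\,\pa_rQ-\tfrac12\{F_{j-1},Q\}\,,\qquad j=0,\dots,k\,,
\end{equation}
with $F_{-1}=F_{-2}=0$. By induction, each $F_j$ is a polynomial in $r$, $1/r$ and $\log r$, of degree bounded in terms of $k$. The same is then true for the Cartesian components of $F$ along each ray of the polar patch.

These components are analytic at the origin. Their Taylor terms of high degree therefore vanish on an open cone, and hence identically. So $F$ is a polynomial in $(x,p)$.

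\subsubsection{Motion in a plane}\label{sec:2D}

Let $\Pi$ be spanned by a unit vector of the $X$-plane and a spacelike unit vector of the $Y$-plane. The set $\{x,p\in\Pi\}$ is invariant under the flow, being the fixed set of a symmetry of $H$. On it $p_t=p_\phi=0$, and $\theta$ runs over a full circle. With $\ell=p_\theta$ and $b=\ell\sin\theta$ we have
\begin{equation}
2H=p_r^2+r^2K\,,\qquad K=\frac{\ell^2}{r^4}+\eta^2b^2\,,
\end{equation}
and
\begin{equation}
\begin{gathered}
\dot r=p_r\,,\qquad \dot p_r=\frac{\ell^2}{r^3}-\eta^2rb^2\,,\qquad
\dot\theta=\frac{\ell}{r^2}+\eta^2r^2b\sin\theta\,,\\
\dot\ell=-\eta^2r^2b\,\ell\cos\theta\,,\qquad \dot b=\frac{\ell^2}{r^2}\cos\theta\,.
\end{gathered}
\end{equation}
Let $F\neq0$ be an integral of this system that is polynomial in $r^{\pm1},p_r,\ell,\sin\theta,\cos\theta$ and homogeneous of degree $k$ in the momenta. We claim that $k$ is even and $F\propto H^{k/2}$. The idea is to compare an expansion at generic $\theta$ with expansions near $\theta=0$ and $\theta=\pi$.

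\medskip

First use $(r,p_r,\theta,b)$ as coordinates. Define the \emph{order} of a term as the sum of its exponents of $r$ and $p_r$. Then
\begin{equation}
\frac{d}{d\tau}=\eta^2r^2b\sin\theta\,\pa_\theta+\mathcal D+\dots\,,\qquad \mathcal D=p_r\pa_r-\eta^2rb^2\pa_{p_r}\,.
\end{equation}
The first term raises the order by two, $\mathcal D$ preserves it, and the omitted terms lower it by at least two. Let $d$ be the highest order in $F$, and let $F^{(d)}$ and $F^{(d-2)}$ be the parts of order $d$ and $d-2$. They are meromorphic in $\theta$ and satisfy
\begin{equation}
\pa_\theta F^{(d)}=0\,,\qquad \pa_\theta F^{(d-2)}=-\frac{\mathcal DF^{(d)}}{\eta^2r^2b\sin\theta}\,.
\end{equation}
The derivative of a meromorphic function has no residue, so $\mathcal DF^{(d)}=0$. Hence \emph{both $F^{(d)}$ and $F^{(d-2)}$ are functions of $(r,p_r,b)$ alone, on the whole circle.}

The orbits of $\mathcal D$ are the ellipses of constant $e=p_r^2+\eta^2r^2b^2$. A Laurent polynomial in $r$ that is annihilated by $\mathcal D$ stays bounded as $r\to0$ along them. It is thus a polynomial, fixed by its values at $r=0$. So $F^{(d)}$ is a polynomial in $e$ and $b$.

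\medskip

Next use $(r,p_r,\ell,b)$ as coordinates near $\theta=0$ and near $\theta=\pi$. There
\begin{equation}
\sin\theta=b/\ell\,,\qquad \cos\theta=\epsilon\sqrt{1-b^2/\ell^2}\,,
\end{equation}
with $\epsilon=+1$ and $\epsilon=-1$, respectively. Expand $F$ in powers of $1/\ell$. Define the \emph{weight} of a term as its order plus twice its exponent of $\ell$. The weights are bounded above, and each occurs in finitely many terms. We have
\begin{equation}
\frac{d}{d\tau}=\epsilon\,\mathcal W_2+\mathcal W_0+\dots\,,
\end{equation}
where
\begin{equation}
\mathcal W_2=\ell\Bigl(\frac{\ell}{r^2}\pa_b-\eta^2r^2b\,\pa_\ell\Bigr)\,,\qquad
\mathcal W_0=p_r\pa_r+\Bigl(\frac{\ell^2}{r^3}-\eta^2rb^2\Bigr)\pa_{p_r}\,.
\end{equation}
The subscripts are the weights, and the omitted terms have weight at most $-2$. The orbits of $\mathcal W_2$ lie on the ellipses of constant $K$. As above, a Laurent polynomial in $\ell$ annihilated by $\mathcal W_2$ is a polynomial in $K$, with coefficients depending on $r$ and $p_r$. It is determined by its $\ell^0$ term, which is even in $b$.

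This applies to the part of $F$ of highest weight, which thus has a non-zero $\ell^0$ term. For $\ell^0$ terms, weight and order coincide. It follows that the highest weight is $d$, and that the corresponding $\ell^0$ term is $F^{(d)}$. So $F^{(d)}=\varphi(e,\eta^2b^2)$ for a polynomial $\varphi$, and the part of weight $d$ is $\varphi(2H,K)$.

Let $F'_\epsilon$ be the part of weight $d-2$. Its $\ell^0$ term is $F^{(d-2)}$, and it satisfies
\begin{equation}
\epsilon\,\mathcal W_2F'_\epsilon+\mathcal W_0\,\varphi(2H,K)=0\,.
\end{equation}
Now $\mathcal W_0H=0$ and $\mathcal W_0K=-4p_r\ell^2/r^5=-4p_rr^{-3}\,\mathcal W_2b$. Writing $\varphi_2$ for the derivative of $\varphi$ in its second argument, we see that
\begin{equation}
F'_\epsilon-4\epsilon\,p_r\,b\,r^{-3}\,\varphi_2(2H,K)
\end{equation}
is annihilated by $\mathcal W_2$, so that its $\ell^0$ term is even in $b$. Therefore
\begin{equation}
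\text{the part of $F^{(d-2)}$ odd in $b$}\;=\;4\epsilon\,p_r\,b\,r^{-3}\,\varphi_2(e,\eta^2b^2)\,.
\end{equation}
The left-hand side does not depend on $\epsilon$. Hence $\varphi_2=0$.

\medskip

By homogeneity in the momenta, $k$ is even, $F^{(d)}=c\,e^{k/2}$ and $d=k$. The integral $F-c\,(2H)^{k/2}$ contains only orders less than $k$. By what we have just shown, it must vanish. This proves the claim.

\subsubsection{Return to four dimensions}

Let $\mathcal I\subset\mathbb C[x,p]$ be the ideal generated by $p_\phi=x^1p_2-x^2p_1$ and $p_t=x^3p_0+x^0p_3$. These are irreducible quadrics in disjoint sets of variables. They form a regular sequence, and $\mathcal I$ is prime. The union of the sets $\{x,p\in\Pi\}$ is Zariski dense in its zero locus.

Suppose that a polynomial $F$, homogeneous of degree $k$ in $p$, satisfies $\{F,H\}\in\mathcal I$. By Section~\ref{sec:2D}, it restricts to $c_\Pi H^{k/2}$ on each plane, with $c_\Pi=0$ for odd $k$. Evaluating at $x=0$ shows that $c_\Pi$ is the same for two planes with a common axis. Any two planes are linked in this way through a third. Hence
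\begin{equation}
F\equiv c\,H^{k/2}\pmod{\mathcal I}\,.\label{modI}
\end{equation}

Now let $F$ be an integral lying in $\mathcal I^m$, and write $F=\sum_i\tilde F_i\,p_t^i\,p_\phi^{m-i}$ with $\tilde F_i$ homogeneous in $p$. Then $\sum_i\{\tilde F_i,H\}\,p_t^i\,p_\phi^{m-i}=0$. Since the sequence is regular, each $\{\tilde F_i,H\}$ lies in $\mathcal I$. Applying~\eqref{modI} to the $\tilde F_i$, we can subtract from $F$ a polynomial in $H,p_t,p_\phi$ and obtain an integral in $\mathcal I^{m+1}$.

We start from $m=0$. Once $m>k$ the remainder is zero, because its degree in the momenta is $k$. This proves (B) for polynomial integrals.

An integral analytic in the momenta near $p=0$ is a sum of homogeneous ones, so it is functionally dependent on $H$, $p_t$ and $p_\phi$. Liouville integrability would require a fourth independent integral.

\subsection{Higher dimensions and an integrable modification}

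An extension to ten dimensions was proposed in~\cite{MORSY}. Split an even-dimensional Minkowski spacetime into orthogonal planes $X_1,\dots,X_N$, with $N\geq2$ and $X_N$ Lorentzian. The analogue of~\eqref{ThetaDJ} is the sum over $i<j$ of the same expression with $(X,Y)=(X_i,X_j)$.

For each $i<N$, the subspace spanned by $X_i$ and $X_N$ is the fixed set of a symmetry and carries the 4D model. Hence $\mu(0)$ vanishes on all these subspaces, and so $\mu(0)=0$. Since $\Theta x=0$ still holds,~\eqref{radial} follows as before. Thus (A) holds in every even dimension from four on.

\medskip

Finally, a Lax pair can be restored by changing one component of the metric. Take the $\eta$-deformed AdS$_5$ background, Eqs.~(2.6) and~(2.8) of~\cite{ABF}, at $\varkappa=1$, and truncate it to constant global time. For $\eta>0$, substitute $(\rho,\zeta,\psi_1,\psi_2)=(\sqrt\eta\,r,\theta,\phi,it)$. Up to an overall factor, the result is~\eqref{DJ} with the replacement
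\begin{equation}
dr^2\;\longrightarrow\;\frac{dr^2}{1-\eta^2r^4}\,.\label{repair}
\end{equation}
This model inherits the Lax pair of~\cite{DMV} by restriction and analytic continuation. It is a deformation of Minkowski spacetime which agrees with the DJ model to first order in $\eta$.

\section{Conclusion and Discussion}\label{sec:concl}

We have shown that Yang--Baxter deformations of Minkowski spacetime by conformal $r$-matrices do not preserve integrability in general. The DJ model has neither a Lax pair nor a hidden Killing tensor. Lax pairs are also lost for the Abelian twists~\eqref{Melvin} unless they are built from isometries. The other five backgrounds conjectured to be integrable in~\cite{MORSY} are so for geometric reasons: four are non-Abelian T--duals of locally symmetric spaces, and one is a plane wave. The results are collected in Table~\ref{table}.

\begin{table}[ht]
\centering\small
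\begin{tabular}{lll}
\toprule
$r$-matrix or background & Equation & Result\\
\midrule
$T\wedge n_{12}$, $T$ Poincar\'e & \textsc{cybe} & Lax pair, from~\cite{KSY}\\
$T\wedge n_{12}$, $T$ not Poincar\'e & \textsc{cybe} & no Lax pair\\
I, III, IV, V & \textsc{cybe} & Lax pair~\eqref{Laxlin}\\
II & \textsc{cybe} & plane wave, linear equations\\
DJ type & m\textsc{cybe} & no Lax pair, non-integrable geodesics\\
\bottomrule
\end{tabular}
\caption{Integrability of the deformed backgrounds.}\label{table}
\end{table}

Statements (A) and (C) concern finite matrices of the form~\eqref{Lax}. They do not cover connections with higher derivatives or explicit dependence on the world-sheet coordinates. For the DJ model, (B) gives an obstruction that does not depend on such choices. An analogue of (B) for the conformal Melvin twists remains to be found.

\medskip

A natural next problem is to classify all conformal $r$-matrices whose models admit a Lax pair. The method of Section~\ref{sec:general} does not use the Yang--Baxter equation, only a flat plane with a fluctuation equation of the type~\eqref{scalar}. An extension to curved totally geodesic surfaces could reach further $r$-matrices, such as those quadratic in the non-Poincar\'e generators.

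\begin{thebibliography}{99}
\small

\bibitem{Klimcik} C.~Klim\v{c}\'{\i}k, ``Yang-Baxter sigma models and dS/AdS T duality,'' JHEP {\bf 0212} (2002) 051 [hep-th/0210095]; ``On integrability of the Yang-Baxter sigma-model,'' J.\ Math.\ Phys.\ {\bf 50} (2009) 043508 [arXiv:0802.3518].

\bibitem{DMV} F.~Delduc, M.~Magro and B.~Vicedo, ``On classical $q$-deformations of integrable sigma-models,'' JHEP {\bf 1311} (2013) 192 [arXiv:1308.3581].

\bibitem{MY} T.~Matsumoto and K.~Yoshida, ``Yang-Baxter sigma models based on the CYBE,'' Nucl.\ Phys.\ B {\bf 893} (2015) 287 [arXiv:1501.03665].

\bibitem{MORSY} T.~Matsumoto, D.~Orlando, S.~Reffert, J.~Sakamoto and K.~Yoshida, ``Yang-Baxter deformations of Minkowski spacetime,'' JHEP {\bf 1510} (2015) 185 [arXiv:1505.04553].

\bibitem{BKLSY} A.~Borowiec, H.~Kyono, J.~Lukierski, J.~Sakamoto and K.~Yoshida, ``Yang-Baxter sigma models and Lax pairs arising from $\kappa$-Poincar\'e $r$-matrices,'' arXiv:1510.03083.

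\bibitem{PT} A.~Pacho\l{} and S.~J.~van Tongeren, ``Quantum deformations of the flat space superstring,'' arXiv:1510.02389.

\bibitem{KSY} H.~Kyono, J.~Sakamoto and K.~Yoshida, ``Lax pairs for deformed Minkowski spacetimes,'' arXiv:1512.00208.

\bibitem{IvT} K.~Idiab and S.~J.~van Tongeren, ``Yang-Baxter deformations of the flat space string,'' arXiv:2205.13050.

\bibitem{BZ} P.~Basu and L.~A.~Pando Zayas, ``Analytic non-integrability in string theory,'' Phys.\ Rev.\ D {\bf 84} (2011) 046006 [arXiv:1105.2540].

\bibitem{ST} A.~Stepanchuk and A.~A.~Tseytlin, ``On (non)integrability of classical strings in $p$-brane backgrounds,'' J.\ Phys.\ A {\bf 46} (2013) 125401 [arXiv:1211.3727].

\bibitem{KS} B.~Kruglikov and W.~Steneker, ``Killing tensors in Koutras-McIntosh spacetimes,'' arXiv:2207.03474.

\bibitem{Araujo} T.~Araujo, I.~Bakhmatov, E.~\'O~Colg\'ain, J.~Sakamoto, M.~M.~Sheikh-Jabbari and K.~Yoshida, ``Yang-Baxter $\sigma$-models, conformal twists, and noncommutative Yang-Mills theory,'' arXiv:1702.02861.

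\bibitem{Mohammedi} N.~Mohammedi, ``On the geometry of classically integrable two-dimensional non-linear sigma models,'' Nucl.\ Phys.\ B {\bf 839} (2010) 420 [arXiv:0806.0550].

\bibitem{Nomizu60} K.~Nomizu, ``On local and global existence of Killing vector fields,'' Ann.\ Math.\ {\bf 72} (1960) 105.

\bibitem{GGKM} C.~S.~Gardner, J.~M.~Greene, M.~D.~Kruskal and R.~M.~Miura, ``Korteweg-de Vries equation and generalizations. VI. Methods for exact solution,'' Commun.\ Pure Appl.\ Math.\ {\bf 27} (1974) 97.

\bibitem{dlOQ} X.~C.~de la Ossa and F.~Quevedo, ``Duality symmetries from non-Abelian isometries in string theory,'' Nucl.\ Phys.\ B {\bf 403} (1993) 377 [hep-th/9210021].

\bibitem{HT} B.~Hoare and A.~A.~Tseytlin, ``Homogeneous Yang-Baxter deformations as non-abelian duals of the AdS$_5$ $\sigma$-model,'' arXiv:1609.02550.

\bibitem{BW} R.~Borsato and L.~Wulff, ``Integrable deformations of T-dual $\sigma$ models,'' arXiv:1609.09834.

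\bibitem{Nomizu54} K.~Nomizu, ``Invariant affine connections on homogeneous spaces,'' Amer.\ J.\ Math.\ {\bf 76} (1954) 33.

\bibitem{HS} G.~T.~Horowitz and A.~R.~Steif, ``Strings in strong gravitational fields,'' Phys.\ Rev.\ D {\bf 42} (1990) 1950.

\bibitem{LR} H.~R.~Lewis and W.~B.~Riesenfeld, ``An exact quantum theory of the time-dependent harmonic oscillator and of a charged particle in a time-dependent electromagnetic field,'' J.\ Math.\ Phys.\ {\bf 10} (1969) 1458.

\bibitem{Wolf} T.~Wolf, ``Structural equations for Killing tensors of arbitrary rank,'' Comput.\ Phys.\ Commun.\ {\bf 115} (1998) 316.

\bibitem{ABF} G.~Arutyunov, R.~Borsato and S.~Frolov, ``S-matrix for strings on $\eta$-deformed AdS$_5\times$S$^5$,'' JHEP {\bf 1404} (2014) 002 [arXiv:1312.3542].

\end{thebibliography}
\end{document}
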